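\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ep}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{Iterated filtering with logarithmically many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated filtering maximizes the likelihood of a partially observed Markov process by repeatedly running a particle filter with perturbed parameters. The convergence theorem of Ionides, Bhadra, Atchad\'e and King is local, and it requires the number of particles $J_m$ at iteration $m$ to grow faster than the reciprocal of the perturbation scale. We show that $J_m/\log m\to\infty$ is enough for simulators which are Lipschitz in mean, and we find the necessary and sufficient condition on the step sizes. We then prove that the IF2 variant, with the same number of particles and suitably heavy-tailed perturbations, converges almost surely to the global maximum likelihood estimate from any starting point. For both algorithms, examples show that the logarithmic requirement cannot be weakened in general. The proofs rest on a cancellation: the part of the particle filter bias which does not depend on the perturbations does not move the parameters.
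\end{abstract}

\section{Introduction}

Partially observed Markov process (POMP) models in epidemiology and ecology are often specified by a simulator whose transition densities cannot be evaluated [King et al.\ (2008); Bret\'o et al.\ (2009)]. Iterated filtering, introduced by Ionides, Bret\'o and King (2006), is a \emph{plug-and-play} method for such models: it needs only the simulator and the measurement density. Each iteration runs a particle filter in which every particle carries its own randomly perturbed parameter, and the perturbations shrink as the iterations proceed.

Ionides, Bhadra, Atchad\'e and King (2011), henceforth IBAK, proved that the original algorithm, now called IF1, converges almost surely to a local maximum when implemented by sequential Monte Carlo. With step sizes $a_m$, perturbation scales $\tau_m$ and $J_m$ particles, their Theorem~5 requires
\begin{equation}\label{old}
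J_m\tau_m\to\infty,\qquad \sum_m a_m^2J_m^{-1}\tau_m^{-2}<\infty .
\end{equation}
It also assumes that the iterates stay bounded and keep returning to the domain of attraction of the maximum. Later work reduced the error due to the perturbations and accelerated the update [Doucet, Jacob and Rubenthaler (2013); Nguyen and Ionides (2017); Nguyen (2018)]. Tan et al.\ (2024) obtained local, finite-horizon guarantees using differentiable simulators.

A second line of work concerns the IF2 algorithm of Ionides et al.\ (2015), which passes the whole swarm of parameters from one iteration to the next. That paper lets the numbers of iterations and particles grow at a fixed perturbation scale, and only afterwards lets the scale vanish. Chen et al.\ (2024), building on Gerber and Douc (2022), proved global convergence with vanishing heavy-tailed perturbations. Their result is for the exact filter, and the constants in their particle error bounds have unknown growth in time. Del Moral and Gerber (2026) control a filter along its whole trajectory with logarithmically many particles. They need the filter to forget its initial condition at a uniform rate, a property lost when the perturbations vanish. We know of no previous global convergence theorem for IF2 with vanishing perturbations and a controlled number of particles.

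Section~\ref{sec:is} explains, for importance sampling, why the first condition in (\ref{old}) is unnecessary. Section~\ref{sec:if1} applies this idea to the unmodified recursion of IBAK. For their schedule $a_m=\tau_m^2=1/m$, the requirement $J_m/\sqrt m\to\infty$ becomes $J_m/\log m\to\infty$. The second condition in (\ref{old}) is replaced by one which is necessary and sufficient, and boundedness of the iterates is no longer assumed. Section~\ref{sec:if2} removes all assumptions on the trajectory by proving almost sure global convergence of IF2, again with $J_m/\log m\to\infty$. Both of these sections end with lower bounds on the number of particles.

Several of our tools are borrowed. We couple particle filters through their resampling indices, as in Chopin and Singh (2015) and Jasra et al.\ (2017). We use the telescoping decomposition of Del Moral (2004) and the frozen path identity of Andrieu, Doucet and Holenstein (2010); see Chan, Del Moral and Jasra (2014) for sharp $1/J$ bias bounds. Section~\ref{sec:if2} treats IF2 as an evolving population. It draws on Fisher's principle that mean fitness increases with its variance, on the observation of Gillespie (1974) that random offspring numbers create selection of order $1/J$, and on level-based arguments for evolutionary algorithms [Corus et al.\ (2018)].

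\section{Iterated importance sampling}\label{sec:is}

A smooth function of a sample mean has bias of order $1/J$. Our starting point is that this bias depends on the sampling distribution in a Lipschitz manner, again with a constant of order $1/J$.

\begin{theorem}\label{thm:iid}
Let $(Y_j,Y_j^0)$, $1\le j\le J$, be i.i.d.\ pairs of vectors in a fixed cube, with sample means $\bar Y$ and $\bar Y^0$. Let $\psi$ be three times continuously differentiable, and put $R(Y)=\E\psi(\bar Y)-\psi(\E Y_1)$. Then
\[
|R(Y)-R(Y^0)|\le C\,\E|Y_1-Y_1^0|/J,
\]
where $C$ depends only on $\psi$ and the cube. In particular, $|R(Y)|\le C/J$.
\end{theorem}

\begin{proof}
Put $Y_j^t=Y_j^0+t(Y_j-Y_j^0)$. By exchangeability,
\[
\frac{d}{dt}R(Y^t)=\E\big[\{\nabla\psi(\bar Y^t)-\nabla\psi(\E Y_1^t)\}'(Y_1-Y_1^0)\big].
\]
Given $(Y_1,Y_1^0)$, the vector $\bar Y^t-\E Y_1^t$ has mean and second moment of order $1/J$. A second order expansion of $\nabla\psi$ shows that the conditional mean of the term in braces is $O(1/J)$. Now integrate over $t\in[0,1]$. For the last assertion, take $Y^0$ to be constant.
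\end{proof}

Iterated importance sampling draws parameters $\theta+\tau Z_j$, where $Z_j$ has mean zero and covariance $\Sigma$. It simulates a latent variable at each of them, computes a weight $W_j$, and estimates the score by $\tau^{-1}\Sigma^{-1}\sum_jW_jZ_j/\sum_jW_j$. The usual $1/J$ bound on the bias of the ratio gives an error $1/(J\tau)$, which is the origin of (\ref{old}).

Now let $W_j^0$ be the weight obtained from the same random seed at the unperturbed value $\theta$. It is independent of $Z_j$, so the ratio formed from the $W_j^0$ has no bias. If $\E|W_j-W_j^0|=O(\tau)$, Theorem~\ref{thm:iid} suggests that the original ratio has bias $O(\tau/J)$, and that the factor $1/\tau$ cancels. To make this rigorous for a filter, we must deal with resampling and with denominators close to zero.

\section{Iterated filtering for POMP models}\label{sec:if1}

We describe the model through a simulator driven by independent seeds $\xi_0,\dots,\xi_N$. Given parameters $\vt_0,\dots,\vt_N\in\R^p$, the latent state $X_0$ is a function of $(\xi_0,\vt_0)$, and $X_n$ is a function of $(X_{n-1},\xi_n,\vt_n)$. The data $y^*_{1:N}$ are fixed, and the \emph{weight} at time $n$ is
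\[
W_n=W_n(\xi_{0:n},\vt_{0:n})=f_{Y_n|X_n}(y_n^*\mid X_n;\vt_n).
\]
Let $\bar L_n(\vt_{0:n})$ be the mean of $W_1\cdots W_n$ over the seeds. Put $\ell_n(\theta)=\log\bar L_n(\theta,\dots,\theta)$ and $\ell_0=0$. The log likelihood is $\ell=\ell_N$, and $L=e^\ell$. We always assume the following conditions, which correspond to (A4) and (A5) of IBAK.
\begin{itemize}
\item[(A1)] Each $\bar L_n$ is positive and has a locally Lipschitz gradient.
\item[(A2)] Each $W_n$ is bounded when the parameters range over a compact set.
\end{itemize}
The cancellation of Section~\ref{sec:is} uses a Lipschitz condition in mean.
\begin{itemize}
\item[(A3)] On compact parameter sets, $\E|W_n(\xi_{0:n},\vt_{0:n})-W_n(\xi_{0:n},\tilde\vt_{0:n})|\le C\max_k|\vt_k-\tilde\vt_k|$.
\end{itemize}
The laws of the algorithms do not depend on how the simulator is written, so (A3) need only hold for one choice of simulator. It holds when the weights are Lipschitz in the parameters, with a constant which is integrable over the seeds. It also holds when the latent dominating measure is finite and the model densities are bounded and Lipschitz in $\theta$, uniformly in the states. This is the setting of condition (A4$'$) of IBAK. Indeed, rejection sampling from a common stream of proposals then gives the same latent path at $\vt$ and $\tilde\vt$, except with probability $O(\max_k|\vt_k-\tilde\vt_k|)$.

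Parameters are perturbed by a Markov chain which is independent of the seeds. It is convenient to let each particle remember its \emph{path} $z$, that is, all its seeds and parameters so far.

\medskip
\noindent\textbf{Algorithm 1} (one filtering operation, with $J^+\ge J$).
\begin{enumerate}\itemsep0pt
\item Draw $J$ independent paths up to time $1$. These form stage $1$.
\item For $n=1,\dots,N-1$, form stage $n+1$ from $J$ independent draws. Each draw selects a stage $n$ path with probability proportional to $W_n$, and extends it by a new parameter and a new seed.
\item Form stage $N+1$ by selecting $J^+$ stage $N$ paths independently, with probabilities proportional to $W_N$.
\end{enumerate}
If all the weights in a stage vanish, selection is uniform.
\medskip

We write $\eta_n$ for the empirical measure of stage $n$, and $\F_n$ for the $\sigma$-field generated by the first $n$ stages. The integral of $F$ against a measure $\mu$ is $\mu F$ or $\mu(F)$. Monte Carlo expectation is $\E$, whereas $\Ep$ is expectation for a single path, started as a uniformly chosen member of stage $1$ and extended without selection. The exact filter is
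\[
\bar\eta_nF=\Ep[W_1\cdots W_{n-1}F]\big/\Ep[W_1\cdots W_{n-1}].
\]

Our proofs use a \emph{regularized filter}. Fix a compact set containing all the parameter values involved. Rescale the weights so that $0\le W_n\le1$ on this set, and let $2\eps_0$ be the minimum of $\bar L_N$ there. Then $\bar\eta_nW_n\ge2\eps_0$. Choose a smooth $\iota\ge0$ with $x\iota(x)\le1$, and with $\iota(x)=1/x$ for $x\ge\eps_0$. In the regularized filter, path $j$ of stage $n$ is selected with probability $\iota(\eta_nW_n)W_n(z_{n,j})/J$. With the remaining probability the new particle is \emph{dead}, and all functions vanish on dead particles. The two filters can be run together so that they coincide on the good event
\[
\G=\{\eta_nW_n\ge\eps_0\text{ for }1\le n\le N\}.
\]
Put $Q_nF=W_n\Ep[F\mid\text{path to time }n]$. The regularized filter satisfies
\begin{equation}\label{onestep}
\pi_{n+1}F:=\E[\eta_{n+1}F\mid\F_n]=\iota(\eta_nW_n)\,\eta_n(Q_nF),
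\end{equation}
and $\bar\eta_n$ obeys the same recursion, starting from $\pi_1=\bar\eta_1$. Lemma~\ref{lem:conc} in the Appendix gives $\Pb(\G^c)\le Ce^{-cJ}$. Throughout, $c$ and $C$ are positive constants which may depend on the model, the compact set and the form of the perturbations. They do not depend on $J$, the perturbation scales or the current estimate.

We now define the recursion of IBAK. Let $Z_0,\dots,Z_N$ be independent, with a compactly supported density $\kappa$ of mean zero and nonsingular covariance $\Sigma$. Run Algorithm~1 with $J^+=J>p$ and
\[
\vt_n=\theta+\tau U_n,\qquad U_n=Z_0+(\sigma/\tau)(Z_1+\dots+Z_n).
\]
The filtering means are $\tilde\theta^F_{n}=\eta_{n+1}(\vt_{n})$ for $0\le n\le N$. The prediction variances and the score estimate are
\[
\tilde V_n^P=\frac{J}{J-1}\,\eta_n\{(\vt_n-\tilde\theta^F_{n-1})(\vt_n-\tilde\theta^F_{n-1})'\},\qquad
D=\sum_{n=1}^N(\tilde V_n^P)^{-1}(\tilde\theta^F_n-\tilde\theta^F_{n-1}).
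\]
Writing $D_m$ for an independent run with $(\theta,\tau,\sigma,J)=(\hat\theta_m,\tau_m,\sigma_m,J_m)$, the recursion is
\begin{equation}\label{rec}
\hat\theta_{m+1}=\hat\theta_m+a_mD_m .
\end{equation}

\begin{theorem}\label{thm:bias}
Let $\K$ be compact. For $\theta\in\K$, $\tau\le c$, $0<\sigma\le c\tau$ and $J\ge C$, there is a random vector $\check D$ with $\Pb(\check D\ne D)\le Ce^{-cJ}$ and the following properties.
\begin{itemize}
\item[(i)] We have $|\E\check D-\nabla\ell(\theta)|\le C\{\tau+\sigma^2/\tau^2+1/(J\tau)\}$. If (A3) holds and $\kappa$ is symmetric, then
\[
|\E\check D-\nabla\ell(\theta)|\le C(\tau+\sigma^2/\tau^2+1/J).
\]
\item[(ii)] Each coordinate $e$ of $\check D-\E\check D$ satisfies $\log\E\exp(te)\le Ct^2/(J\tau^2)$ for all $t$, and $\log\E\exp(te)\ge ct^2/(J\tau^2)$ for $0\le t\le J\tau$.
\item[(iii)] If $\kappa$ is bounded, then $\E|D-\check D|^2\le C\sigma^{-C}e^{-cJ}$.
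\end{itemize}
\end{theorem}

\begin{proof}
We use the regularized filter, and let paths record $U_n$ in place of $\vt_n$. Define bounded vector-valued functions $H_n$ backward in time. Let $H_{N+1}=U_N$. For $n\le N$, let $H_n$ list $W_n$, $U_{n-1}$, $U_n$, $U_nU_n'$ and $Q_nH_{n+1}$. Put $M_n=\eta_nH_n$ and $\bar M_n=\bar\eta_nH_n$. By (\ref{onestep}),
\[
\E[M_{n+1}\mid\F_n]=\Psi_n(M_n),\qquad \bar M_{n+1}=\Psi_n(\bar M_n),
\]
for smooth maps $\Psi_n$ which involve only $\iota$. Let $I$ be a smooth bounded matrix function which equals the matrix inverse near $\Sigma$. With $u_n=\eta_nU_{n-1}$, set
\begin{gather*}
v_n=\eta_n(U_nU_n')-(\eta_nU_n)u_n'-u_n(\eta_nU_n)'+u_nu_n',\\
\psi(M)=\sum_{n=1}^NI(v_n)(u_{n+1}-u_n),\qquad \check D=(1-1/J)\,\tau^{-1}\psi(M).
\end{gather*}

We first evaluate $\psi(\bar M)$, following Theorem~3 of IBAK. Put $r=\sigma/\tau$. We have $\Ep U_i=0$ and $\Ep[U_nU_i']=(1+ir^2)\Sigma$ for $i\le n$. Expanding $\bar L_n$ to first order gives
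\[
\bar\eta_{n+1}U_n=\tau\Sigma\nabla\ell_n(\theta)+O(\tau^2+\tau r^2).
\]
The value of $v_n$ at $\bar M$ is $\Sigma+O(\tau+r^2)$. Hence
\begin{equation}\label{limit}
\tau^{-1}\psi(\bar M)=\nabla\ell(\theta)+O(\tau+r^2).
\end{equation}
Moreover $\check D=D$ when $\G$ occurs and every $v_n$ is close to $\Sigma$. By Lemma~\ref{lem:conc}, this fails with probability at most $Ce^{-cJ}$.

(i) Define $\psi_{N+1}=\psi$ and $\psi_n(x_{1:n})=\psi_{n+1}(x_{1:n},\Psi_n(x_n))$. These are fixed smooth functions, and
\begin{equation}\label{tele}
\E\psi(M)-\psi(\bar M)=\sum_{n=1}^{N+1}\E\big[\psi_n(M_{1:n})-\psi_n(M_{1:n-1},\E[M_n\mid\F_{n-1}])\big].
\end{equation}
Given $\F_{n-1}$, the vector $M_{1:n}$ is the sample mean of the i.i.d.\ vectors $(M_{1:n-1},H_n(z_{n,j}))$. Theorem~\ref{thm:iid} bounds (\ref{tele}) by $C/J$, which gives the first assertion.

For the second, introduce a \emph{neutral} regularized filter, marked by a superscript $0$, whose weights are $W_n^0=W_n(\xi_{0:n},\theta,\dots,\theta)$. It has the same maps $\Psi_n$ and $\psi_n$. Reversing the signs of all the perturbations preserves its law and changes the sign of $\psi(M^0)$. So $\E\psi(M^0)=0=\psi(\bar M^0)$, and (\ref{tele}) vanishes for this filter.

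Start the two filters from the same stage $1$, and couple them by Lemma~\ref{lem:couple}. Equal paths are extended identically and unequal paths independently. For live paths, take $d_n=1$ if they are unequal, and
\[
d_n(z,z)=\Ep\big[\max_{k\le N}|W_k-W_k^0|\bigm| z\big].
\]
By (A3), $\E\bar d_1\le C\tau$, so $\E\bar d_n\le C\tau$ for every $n$. Each coordinate of $H_n$ is a conditional expectation of a product of weights and a bounded function of $U$. Therefore $|H_n(z)-H_n^0(z^0)|\le Cd_n(z,z^0)$, and $\E|M_n-M_n^0|\le C\tau$. Apply Theorem~\ref{thm:iid} conditionally to each pair of corresponding terms in (\ref{tele}). This gives $|\E\psi(M)-\psi(\bar M)|\le C\tau/J$, and (\ref{limit}) completes the proof of (i).

(ii) For each coordinate $X$ of $M-\bar M$, Lemma~\ref{lem:conc} gives $\E\cosh(sX)\le\exp(Cs^2/J)$ when $|s|\le cJ$. Since $X$ is bounded, the same holds for larger $s$. The upper bound follows from $|\psi(M)-\psi(\bar M)|\le C|M-\bar M|$, the convexity of $\cosh$ and the symmetrization inequality (\ref{symm}).

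For the lower bound, condition on $\F_N$. Then $e$ is its conditional mean plus $(J\tau)^{-1}$ times a sum of $J$ bounded, centered, i.i.d.\ variables arising from the last selection. Let $\omega$ be their conditional variance. By Lemma~\ref{lem:conc} and (\ref{onestep}), both $v_N$ and the covariance of $U_N$ under $\pi_{N+1}$ are close to $\Sigma$ with probability at least $1/2$. So $\E\omega\ge c$. A bounded centered variable $Y$ satisfies $\E e^{\lambda Y}\ge\exp(c\lambda^2\E Y^2)$ for $|\lambda|\le1$. Therefore
\[
\E\exp(te)\ge\E\exp\{t\,\E[e\mid\F_N]+c\,\omega t^2/(J\tau^2)\},
\]
and Jensen's inequality gives the claim.

(iii) Let $\lambda_n$ be the least eigenvalue of $\tilde V_n^P$ in the original filter. Given the filtering particles at time $n-1$, the vectors $y_j=\vt_{n,j}-\tilde\theta^F_{n-1}$ are independent and bounded. They satisfy $\Pb(|u'y_j|\le2t)\le Ct/\sigma$ for each unit vector $u$. If $J\lambda_n\le t^2\le1$, then some $u$ in a fixed net of $Ct^{-p}$ unit vectors has $|u'y_j|\le2t$ for all $j\le p+9$. Thus $\Pb(J\lambda_n\le t^2)\le Ct^9\sigma^{-p-9}$, and $\E|D|^4\le CJ^4\sigma^{-p-9}$. Since $|\check D|\le C/\tau$, the Cauchy--Schwarz inequality gives (iii).
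\end{proof}

To state the convergence theorem, divide the iterations into windows of unit total step size, and put
\[
B_k=\{m:k\le a_1+\dots+a_m<k+1\},\qquad s_k=\sum_{m\in B_k}\frac{a_m^2}{J_m\tau_m^2}.
\]
With the convention $e^{-\eps/0}=0$, we consider two conditions on the schedule.
\begin{itemize}
\item[(B1)] $\sum_m\exp(-\eps J_m)<\infty$ for every $\eps>0$.
\item[(B2)] $\sum_k\exp(-\eps/s_k)<\infty$ for every $\eps>0$.
\end{itemize}
Condition (B1) follows from $J_m/\log m\to\infty$, and is equivalent to it when $J_m$ is nondecreasing. Condition (B2) has the form of Prokhorov's criterion for the strong law of large numbers. Related exponential conditions are known to be sufficient in stochastic approximation [Bena\"im (1999)], and necessary and sufficient conditions on the realized noise are given by Wang, Chong and Kulkarni (1996).

\begin{theorem}\label{thm:if1}
Let the positive sequences in (\ref{rec}) satisfy $a_m\to0$, $\sum_ma_m=\infty$, $\tau_m\to0$ and $\sigma_m/\tau_m\to0$. Suppose either that (A3) holds and $\kappa$ is symmetric, or that $J_m\tau_m\to\infty$. Let $\hat\theta$ be an asymptotically stable equilibrium of $d\zeta/dt=\nabla\ell(\zeta)$, with domain of attraction $\mathcal A$.
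\begin{itemize}
\item[(a)] Under (B1) and (B2), $\hat\theta_m\to\hat\theta$ almost surely on the event that $\hat\theta_m$ visits some compact subset of $\mathcal A$ infinitely often. If the recursion is started at iteration $m_0$ from a given point of $\mathcal A$, the probability that $\hat\theta_m\to\hat\theta$ tends to one as $m_0\to\infty$.
\item[(b)] If (B1) holds and (B2) fails, then $\Pb(\hat\theta_m\to\hat\theta)=0$.
\item[(c)] For bounded $\kappa$, the conclusions of (a) also hold if $J_m/\log\min(m,1/\sigma_m)\to\infty$ and $\sum_ks_k<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix a compact set $\K$. Put $e_m=\{D_m-\nabla\ell(\hat\theta_m)\}\one\{\hat\theta_m\in\K\}$, and let $\Delta_k$ be the maximum of $|\sum_{m=i}^ja_me_m|$ over $i\le j$ in $B_k$. By Theorem~\ref{thm:bias}, $e_m$ is the sum of three terms. The first is nonzero with probability at most $Ce^{-cJ_m}$. The second is a bias which tends to zero uniformly. The third is a martingale difference obeying the upper bound in Theorem~\ref{thm:bias}(ii). By Doob's inequality, its contribution to $\Delta_k$ exceeds $\eps$ with probability at most $C\exp(-c\eps^2/s_k)$.

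These probabilities are summable, with bounds which do not depend on the starting point. So $\Delta_k\to0$ almost surely, and for each $\eps>0$ the probability that $\Delta_k\le\eps$ in all windows from iteration $m_0$ onward tends to one. Both assertions follow from Lemma~\ref{lem:ode}, applied to a countable exhaustion of $\mathcal A$ by compact sets.

(b) Let $\K$ be a closed ball centered at $\hat\theta$. Let $\check e_m$ be the first coordinate of $\check D_m$ minus its conditional mean, using an auxiliary run at $\hat\theta$ whenever $\hat\theta_m\notin\K$. Put $S_k=\sum_{m\in B_k}a_m\check e_m$. On the event $\hat\theta_m\to\hat\theta$ we have $S_k\to0$ almost surely, because $D_m=\check D_m$ eventually and the conditional mean of $\check D_m$ tends to zero.

Condition on the iterations before $B_k$, and suppose that $t>0$ satisfies $t^2s_k\le\min_{B_k}J_m$. Then $ta_m\le J_m\tau_m$ throughout $B_k$, so Theorem~\ref{thm:bias}(ii) gives
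\[
\E e^{tS_k}\ge e^{ct^2s_k},\qquad \E e^{2tS_k}\le e^{4Ct^2s_k}.
\]
Choose $t$ so that $t^2s_k=\max(\delta^2/s_k,2/c)$. The Paley--Zygmund inequality, applied to $e^{tS_k}$, yields
\begin{equation}\label{pz}
\Pb(S_k\ge c\delta/2)\ge c'\exp(-4C\delta^2/s_k).
\end{equation}
Take $4C\delta^2$ equal to a value of $\eps$ for which the series in (B2) diverges. If $k$ is large and this $t$ is not admissible, then $\delta^2/s_k>J_m$ for some $m\in B_k$. By (B1), such windows contribute a finite amount to that series. The bounds (\ref{pz}) for the other windows therefore have infinite sum. By the conditional Borel--Cantelli lemma, $S_k\ge c\delta/2$ infinitely often almost surely.

(c) Here (B2) holds, and only the term $D_m-\check D_m$ needs attention. Over the indices with $m\le1/\sigma_m$, the probabilities $Ce^{-cJ_m}$ are summable, as before. For the other large indices, Theorem~\ref{thm:bias}(iii) bounds its conditional second moment by $Ce^{-cJ_m}\le C/(J_m\tau_m^2)$. So its conditional mean tends to zero. Its centered part, multiplied by $a_m$, forms an $L^2$-bounded martingale because $\sum_ks_k<\infty$.
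\end{proof}

If $a_m=O(\tau_m^2)$, then $s_k\le C/\min_{B_k}J_m$, so (B1) implies (B2). In that case logarithmic growth is the only requirement on $J_m$. For the polynomial schedule $a_m=m^{-\alpha}$, $\tau_m=m^{-\gamma}$, $J_m\asymp m^\delta$, with $0<\alpha\le1$ and $\gamma,\delta>0$, we have $s_k\asymp m^{2\gamma-\alpha-\delta}$ for $m\in B_k$. Under (A3) and with symmetric $\kappa$, the range of convergence is thus exactly
\[
\alpha+\delta>2\gamma,
\]
whereas (\ref{old}) requires both $\delta>\gamma$ and $2\alpha+\delta>2\gamma+1$. The next result shows that (B1) cannot be weakened in part (a).

\begin{theorem}\label{thm:collapse}
Let $p=1$, let $\kappa$ be symmetric, and let $\tau_m$ and $\sigma_m$ be bounded, with $\sigma_m=O(a_m)$. If (B1) fails, there is a model satisfying (A1)--(A3), with $\ell(\theta)=\mathrm{const}-\theta^2$, for which (\ref{rec}) almost surely fails to converge.
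\end{theorem}

\begin{proof}
Take $N=2$, uniform seeds on $[0,1]$, and
\[
W_1=\one\{\xi_1\le\eps e^{-\vt_1^2}\},\qquad W_2=\one\{\xi_2\le\eps\}.
\]
These are the weights for two exactly observed binary states. Choose $\eps$ so small that $\sum_m(1-\eps)^{2J_m}=\infty$. While $\hat\theta_m$ lies in a given bounded set, the first particle is the only one with positive weight at both times with probability at least $c(1-\eps)^{2J_m}$. On this event the second term of $D_m$ is
\[
Z_{2,1}\Big/\Big\{\frac{\sigma_m}{J_m-1}\sum_jZ_{2,j}^2\Big\}.
\]
The $Z_{2,j}$ are independent of the event and of the first term. The displayed quantity is symmetric, and its modulus exceeds $c/\sigma_m$ with probability at least $c$. Thus $|a_mD_m|\ge c$ with conditional probability at least $c(1-\eps)^{2J_m}$. By the conditional Borel--Cantelli lemma, this happens infinitely often on almost every bounded trajectory.
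\end{proof}

Theorem~\ref{thm:collapse} covers some schedules which satisfy (\ref{old}), such as $a_m=\sigma_m=1/m$, $J_m\sim\log m$ and $\tau_m\sim(\log m)^{-1/2}$. So the rate conditions of IBAK do not by themselves control the inverse of $\tilde V_n^P$.

\section{Global convergence of iterated filtering}\label{sec:if2}

The recursion (\ref{rec}) follows a gradient, so Theorem~\ref{thm:if1} is local. We now turn to IF2, on a compact parameter set $\Theta\subset\R^p$ with Markov perturbation kernels $\kappa_m$ on $\Theta$.

\medskip
\noindent\textbf{Algorithm 2} (IF2). Start from any swarm of $J_1$ points of $\Theta$, with empirical measure $\mu_1$. For $m=1,2,\dots$:
\begin{enumerate}\itemsep0pt
\item Run Algorithm~1 with $J=J_m$ and $J^+=J_{m+1}$. Path $j$ of stage $1$ starts with $\vt_{-1}$ equal to the $j$th point of the swarm, and $\vt_n$ is drawn from $\kappa_m(\vt_{n-1},\cdot)$ for $0\le n\le N$.
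\item The values of $\vt_N$ in stage $N+1$ form the next swarm, with empirical measure $\mu_{m+1}$.
\end{enumerate}
\medskip

Let $\zeta$ denote the increment of a step drawn from $\kappa_m(\theta,\cdot)$, and put $L^*=\max_\Theta L$. We use the following conditions.
\begin{itemize}
\item[(A4)] $L$ has a unique maximizer $\hat\theta$ on $\Theta$. It is an interior point and an isolated critical point.
\item[(C1)] There are $\sigma_m\to0$, with $\sum_m\sigma_m^2=\infty$, such that $\E|\zeta|^2\le C\sigma_m^2$ for all $\theta\in\Theta$. For $\theta$ near $\hat\theta$ and all unit vectors $u$,
\[
|\E\zeta|\le C\sigma_m^2,\qquad \E[(u'\zeta)^2;\,|\zeta|\le C\sigma_m]\ge c\sigma_m^2 .
\]
\item[(C2)] $\sigma_m\log m\to0$, and $\liminf_m\,m\inf_\theta\kappa_m(\theta,B)>0$ for every ball $B$ centered at $\hat\theta$.
\end{itemize}
These can be arranged without knowing $\hat\theta$. Let $\Theta$ be convex and $\sigma_m=m^{-\gamma}$. Gaussian steps of scale $\sigma_m$, conditioned to stay in $\Theta$, satisfy (C1) for $0<\gamma\le1/2$. They also satisfy (C2) if each step is replaced, with probability $1/m$, by a uniform draw from $\Theta$. Conditioned Student steps with $\nu>2$ degrees of freedom satisfy both conditions for $0<\gamma\le1/\nu$.

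When discussing one iteration, we drop the index $m$ and write $\mu^+=\mu_{m+1}$. Functions on $\Theta$ are evaluated at $\vt_N$ unless otherwise indicated, and $\Var_\mu\theta=\mu(|\theta-\mu\theta|^2)$. The exact update is
\[
TF=\bar\eta_{N+1}F=\Ep[F\bar L_N]/\Ep\bar L_N .
\]
The analogue of Theorem~\ref{thm:bias} says that the Monte Carlo bias acts as an extra fitness $\rho/J$, which is nearly constant over a concentrated swarm.

\begin{theorem}\label{thm:rho}
Assume (C1). There is a function $\rho$ of the starting label and parameter path such that the regularized filter satisfies
\[
\E\,\eta_{N+1}F=TF+J^{-1}\Ep[F\rho]
\]
for all bounded $F$ on $\Theta$. We have $|\rho|\le C$ and $|\Ep\rho|\le Ce^{-cJ}$. Under (A3), the variance of $\rho$ under $\Ep$ is at most $C(\Var_\mu\theta+\sigma^2)$.
\end{theorem}

\begin{proof}
Let $z$ be a complete path, including its starting label $i$. Consider the regularized filter in which particle $i$ of stage $1$, and the first particle of each later stage up to $N$, are frozen to follow $z$. The other particles are drawn as usual. Let $G(z)$ be the expectation of $\prod_{n\le N}\iota(\eta_nW_n)$ in this filter.

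Trace the ancestry of a stage $N+1$ particle in the unfrozen filter. A given ancestor in stage $n$ is selected with probability $\iota(\eta_nW_n)W_n/J$. Summing over the $J^N$ ancestral lines, and using the exchangeability of stages $2,\dots,N$, gives
\[
\E\,\eta_{N+1}F=\Ep[F\,W_1\cdots W_N\,G]=\Ep[F\beta],
\]
where $\beta$ is the average of $W_1\cdots W_NG$ over the seeds.

Compare the filters frozen along $z$ and $\tilde z$, with starting labels $i$ and $\tilde\imath$. Pair the frozen particles with each other. In stage $1$, give identical paths to free particles with the same starting label. If $i\ne\tilde\imath$, one free pair remains, starting from the points $\tilde\vt_{-1}$ and $\vt_{-1}$ of the swarm. Extend identical paths identically, and extend all other pairs with common seeds and independent perturbations. Let $d_n$ be the conditional mean, under this rule, of the largest difference between the two weights over times $1,\dots,N$. Lemma~\ref{lem:couple} applies to the free pairs at each stage, and gives
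\begin{equation}\label{G}
|G(z)-G(\tilde z)|\le C\sum_{n=1}^N\E\bar d_n\le\frac CJ\Big\{\sum_{n=1}^Nd_n(z,\tilde z)+\E d_1(\text{remaining pair})\Big\}.
\end{equation}
In particular, $G$ is within $C/J$ of a constant $G_0$. So $\beta=G_0\bar L_N+\rho_0/J$, where $\rho_0$ is the seed average of $JW_1\cdots W_N(G-G_0)$, and $|\rho_0|\le C$.

Under (A3), give $z$ and $\tilde z$ the same seeds, and average (\ref{G}) over them. By (A3) and (C1), the braces have mean at most $C(\max_k|\vt_k-\tilde\vt_k|+\sigma)$, with $k$ ranging from $-1$ to $N$. Applying (A3) also to the product of the weights, we obtain
\begin{equation}\label{rholip}
|\rho_0(\vt)-\rho_0(\tilde\vt)|\le C\big(\max_k|\vt_k-\tilde\vt_k|+\sigma\big).
\end{equation}
Finally, $\Ep\beta=\E\,\eta_{N+1}1$ lies between $\Pb(\G)$ and $1$, so $G_0=1/\Ep\bar L_N+O(1/J)$. Hence $\rho=J(\beta-\bar L_N/\Ep\bar L_N)$ is bounded, has exponentially small mean, and satisfies (\ref{rholip}) under (A3). Applying (\ref{rholip}) to two independent paths bounds its variance.
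\end{proof}

Combining Theorem~\ref{thm:rho} with Lemma~\ref{lem:conc} gives, for the actual algorithm,
\begin{equation}\label{mgf}
\E\big[\one_\G\,e^{-s\mu^+F}\big]\le\exp\big\{-s\,TF-s\,\Ep[F\rho]/J+Cs^2\Ep[F^2]/J\big\}
\end{equation}
whenever $|F|\le C$ and $0\le s\le cJ$.

Near the maximum, the upward drift per iteration may be as small as $\sigma^2$, which can be far below the $1/J$ bias of the filter. The next lemma overcomes this by using the fact that the bias is harmful only for a diverse swarm, while resampling destroys diversity. For a level $t$ and a width $h$, let $\phi$ be the convex function with $\phi(t)=0$ whose derivative is $1$ below $t-h$, is $2$ above $t+h$, and is linear in between. Put $f=\phi(L)$.

\begin{lemma}\label{lem:barrier}
Assume (A4), (C1), (B1) and $J_m\le J_{m+1}\le2J_m$. Assume also either (A3) or $\inf_mJ_m\sigma_m>0$. There is a $\delta_0>0$ such that every $t\in(L^*-\delta_0,L^*)$ has a width $0<h\le(L^*-t)/2$ with the following property. Almost surely, for every sufficiently large $m$ with $|\mu_mf|\le h/8$, the sequence $(\mu_nf)_{n\ge m}$ leaves $[-h/4,h/4]$, and its first exit is upward.
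\end{lemma}

\begin{proof}
We choose constants $A\ge1$, then $R$, then $\delta_0$, and finally $h$ for a given $t$. Constants written $c$, $C$, $c_2$ or $C_1$ do not depend on these choices, and $o(1)$ refers to $m\to\infty$ with the choices fixed. We take $m$ so large that $J\ge A$.

Choose $R\le1/A$ so small that the ball $\mathcal U$ of radius $2R$ about $\hat\theta$ lies in $\Theta$, contains no other critical point, and lies in the neighborhood described in (C1). Choose $\delta_0>0$ so that $L\le L^*-6\delta_0$ at all points of $\Theta$ at distance at least $R$ from $\hat\theta$. Let $b(\theta)$ be the projection of $\theta-\hat\theta$ onto the ball of radius $R$ about zero. Define
\[
q=|b-\mu b|^2,\quad V=\mu q,\quad v=\Var_\mu L,\quad x=\sqrt V/J,\quad w=v+x^2+\sigma^2 .
\]
Our Lyapunov function is $\Lambda=\mu f-AV/J$. Since $J^+\ge J$, its value $\Lambda^+$ at the next iteration satisfies
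\begin{equation}\label{incr}
\Lambda^+-\Lambda\ge\mu^+F+AY/J,
\end{equation}
where
\[
F=f-\mu f-\frac AJ(q-V),\qquad Y=|\mu^+b-\mu b|^2 .
\]
Suppose that $|\mu f|\le h/4$. Because $1\le\phi'\le2$,
\begin{equation}\label{level}
L^*-\mu L\le\phi(L^*)-\mu f\le3(L^*-t)<3\delta_0 .
\end{equation}
Chebyshev's inequality therefore gives
\begin{equation}\label{cheb}
\mu(|\theta-\hat\theta|\ge R)\le C_Rv,\qquad \Var_\mu\theta\le2V+C_Rv,\qquad \mu(|L-t|>h/2)\le64v/h^2 .
\end{equation}
The function $F$ is bounded by $C$ and is $C$-Lipschitz. Since $\Var_\mu q\le4R^2V$ and $AR\le1$, we have $\Ep[F^2]\le Cw$.

\emph{The exact update.} Write
\begin{equation}\label{three}
\Ep[F\bar L_N]=\mu(FL)+\Ep\big[F(\vt_N)\{\bar L_N-L(\vt_{-1})\}\big]+\Ep\big[\{F(\vt_N)-F(\vt_{-1})\}L(\vt_{-1})\big].
\end{equation}
The first term is $\Cov_\mu(f,L)-(A/J)\Cov_\mu(q,L)\ge v-2x\sqrt v$. The second is at least $-C\sigma\sqrt w$.

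In the third term, $q$ contributes at most $(A/J)C(\sigma\sqrt V+\sigma^2)\le CA\sigma x+C\sigma^2$ in modulus. We treat the contribution of $f$ one perturbation at a time. By convexity of $\phi$, (A1) and (C1), for every $\theta$,
\[
\E f(\theta+\zeta)-f(\theta)\ge-C\sigma^2-C\sigma\one\{\theta\notin\mathcal U\}.
\]
Each $\vt_n$ lies outside $\mathcal U$ with probability at most $C_Rv+C\sigma^2$, by (\ref{cheb}). So these losses total at most $C\sigma^2+o(1)v$.

There is also a gain at the first perturbation. If $|L(\theta)-t|\le h/2$, $|\zeta|\le C\sigma$ and $m$ is large, then $f(\theta+\zeta)$ exceeds its tangent approximation in $L$ by $\{L(\theta+\zeta)-L(\theta)\}^2/(4h)$. The gradient of $L$ is bounded away from zero on $\{|L-t|\le(L^*-t)/2\}$. By (C1) and (\ref{cheb}), the gain in (\ref{three}) is therefore at least $c_th^{-1}\sigma^2(1-64v/h^2)$, where $c_t>0$ does not depend on $h$. Since $2\eps_0\le\Ep\bar L_N\le1$, we conclude that
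\begin{equation}\label{TF}
TF\ge v+c_th^{-1}\sigma^2-C(x+\sigma)\sqrt w-CA\sigma x-o(1)v .
\end{equation}

\emph{The Monte Carlo error.} Under (A3), Theorem~\ref{thm:rho} and (\ref{cheb}) give
\[
|\Ep[F\rho]|/J\le CJ^{-1}\sqrt{w(\Var_\mu\theta+\sigma^2)}+Ce^{-cJ}\le Cx\sqrt w+o(1)w+Ce^{-cJ}.
\]
If instead $J\sigma\ge c$, the left side is at most $C\sqrt w/J\le C\sigma\sqrt w$. Insert these bounds and (\ref{TF}) into (\ref{mgf}), using
\[
C(x+\sigma)\sqrt w\le w/4+C'(x^2+\sigma^2),\qquad CA\sigma x\le x^2+C'A^2\sigma^2 .
\]
For a small constant $\lambda\le1/8$ and $0\le s\le\lambda J$, the terms in $v$ have a favorable total, and we obtain
\begin{equation}\label{part1}
\E\big[\one_\G e^{-2s\mu^+F}\big]\le\exp\big\{-2s[(c_th^{-1}-CA^2)\sigma^2-C_1x^2]+Ce^{-cJ}\big\}.
\end{equation}

\emph{The loss of diversity.} On $\G$, the new swarm is an i.i.d.\ sample from $\pi_{N+1}$, so $\E[Y\mid\F_N]\ge\pi_{N+1}q/J^+$. By Theorem~\ref{thm:rho},
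\[
\E\pi_{N+1}q\ge\eps_0\Ep q\ge\eps_0(V/2-C\sigma^2).
\]
Since $J^+\le2J$ and $\Pb(\G^c)\le Ce^{-cJ}$, it follows that
\[
\E[\one_\G AY/J]\ge c_2Ax^2-CA\sigma^2-Ce^{-cJ}.
\]
We have $2sAY/J\le8\lambda AR^2\le1$, and $e^{-y}\le1-y/2$ on $[0,1]$. Hence
\begin{equation}\label{part2}
\E\big[\one_\G e^{-2sAY/J}\big]\le\exp\big\{-s(c_2Ax^2-CA\sigma^2)+Ce^{-cJ}\big\}.
\end{equation}

Now fix $A=\max(1,2C_1/c_2)$, and take $h$ so small that $c_t/h$ exceeds a sufficiently large multiple of $A^2$. The Cauchy--Schwarz inequality, with (\ref{incr}), (\ref{part1}) and (\ref{part2}), gives
\begin{equation}\label{super}
\E\big[\one_\G e^{-s(\Lambda^+-\Lambda)}\big]\le\exp(-s\sigma^2+Ce^{-cJ}),\qquad 0\le s\le\lambda J,
\end{equation}
whenever $m$ is large and $|\mu f|\le h/4$.

\emph{Conclusion.} Start from a large $m$ with $|\mu_mf|\le h/8$, and put $s=\lambda J_m$. Let $\G_i$ be the good event at iteration $i$. By (\ref{super}), the process
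\[
\one_{\G_m\cap\dots\cap\G_{n-1}}\exp\Big\{-s(\Lambda_n-\Lambda_m)+\sum_{i=m}^{n-1}(s\sigma_i^2-Ce^{-cJ_i})\Big\},
\]
stopped when $\mu_nf$ leaves $[-h/4,h/4]$, is a nonnegative supermartingale. Since $\Lambda_n$ is bounded and $\sum\sigma_i^2=\infty$, an exit occurs almost surely on $\bigcap_{i\ge m}\G_i$. For large $n$ we have $0\le\mu_nf-\Lambda_n\le h/16$. So the probability that all these good events occur and the exit is downward is at most $2\exp(-\lambda J_mh/16)$. By (B1), this bound and $\Pb(\G_m^c)$ are summable in $m$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{theorem}\label{thm:if2}
Assume (A4) and (C1), and let $J_m\le J_{m+1}\le2J_m$ with $J_m/\log m\to\infty$. Assume also either (A3) or $\inf_mJ_m\sigma_m>0$.
\begin{itemize}
\item[(a)] There is a $\delta_0>0$ such that $\mu_m(|\theta-\hat\theta|)\to0$ almost surely on the event $\{\limsup_m\mu_mL>L^*-\delta_0\}$.
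\item[(b)] If (C2) also holds, then $\mu_m(|\theta-\hat\theta|)\to0$ almost surely, from every initial swarm. In particular, the mean of the swarm converges almost surely to the global maximum likelihood estimate.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose countably many levels $t$ from Lemma~\ref{lem:barrier} such that the intervals $(t-h/32,t+h/32)$ cover $(L^*-\delta_0,L^*)$. These levels accumulate at $L^*$. For each of them,
\[
Tf=\mu(fL)/\mu L+O(\sigma)\ge\mu f+\Var_\mu L-O(\sigma).
\]
By Lemma~\ref{lem:conc} and (B1), almost surely
\begin{equation}\label{small}
\mu_{m+1}f\ge\mu_mf+\Var_{\mu_m}L-o(1).
\end{equation}
Put $t_*=\limsup\mu_mL$. Along a subsequence which attains $\limsup\mu_mf$, (\ref{small}) forces $\Var_{\mu_m}L\to0$. Together with Jensen's inequality, this shows that $\limsup\mu_mf=\phi(t_*)$.

Suppose that $L^*-\delta_0<t_*<L^*$, and choose one of our levels with $|t_*-t|<h/32$. Then $|\phi(t_*)|<h/16$, so $|\mu_mf|\le h/8$ infinitely often. Lemma~\ref{lem:barrier} gives $\limsup\mu_mf\ge h/4$, a contradiction. Hence $t_*=L^*$ on the event in (a).

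For each level, it follows that $\mu_mf>h/4$ infinitely often. By (\ref{small}), a late passage from above $h/4$ to below $-h/4$ must visit $[-h/8,h/8]$ after its last visit above $h/4$. Its next exit is then downward, which Lemma~\ref{lem:barrier} excludes. So $\mu_mf\ge-h/4$ eventually, and (\ref{level}) gives $\liminf\mu_mL\ge L^*-3(L^*-t)$. Letting $t\uparrow L^*$, we obtain $\mu_mL\to L^*$. Compactness and uniqueness of the maximizer give the conclusion.

(b) Fix $0<\delta<L^*$, and call iteration $m$ \emph{low} if $\mu_mL\le L^*-\delta$. By (a), it suffices to show that infinitely many iterations are not low. At a late low iteration, $\Ep\bar L_N\le L^*-3\delta/4$. Choose $R_1$ so that $\bar L_N\ge L^*-\delta/4$ whenever all the parameters are within $2R_1$ of $\hat\theta$.

Consider a block of $O(\log m)$ iterations starting at a large $m$. Let $O_i$ be the ball about $\hat\theta$ of radius $R_1+i\Gamma\sup_{n\ge m}\sigma_n$, where $\Gamma$ is a large constant. By (C2), these radii are at most $2R_1$ for $i=O(\log m)$. A path starting in $O_i$ stays in $O_{i+1}$ with probability at least $1-C/\Gamma^2$. So there is a $c_3>0$ such that, at every low iteration of the block,
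\[
T\one_{O_{i+1}}\ge(1+2c_3)\,\mu(O_i).
\]
At iteration $m$, condition (C2) applied to the last perturbation gives $T\one_{O_0}\ge2c_4/m$ for some $c_4>0$.

For an indicator $F$ we have $\Ep[F^2]=\Ep F\le C\,TF$. Since $J/\log m\to\infty$ throughout the block, (\ref{mgf}) yields
\begin{equation}\label{ind}
\E[\one_\G e^{-s\mu^+F}]\le\exp\{-(1-o(1))\,s\,TF\},\qquad 0\le s\le\log m .
\end{equation}
Put $r_i=(1+c_3)^{-i}\log m$, and let $k=O(\log m)$ be the first index with $r_k\le c_4\log m/(2m)$. Let $\mathcal E$ be the event that iterations $m,\dots,m+k$ are all low and that their good events all occur. Apply (\ref{ind}) backward through the block, with $s=r_i$ and $F=\one_{O_i}$ at iteration $m+i$. Conditionally on the past, this gives
\[
\E\big[\one_{\mathcal E}\exp\{-r_k\,\mu_{m+k+1}(O_k)\}\big]\le\exp(-c_4r_0/m).
\]
Since $\mu_{m+k+1}(O_k)\le1$, we get $\Pb(\mathcal E)\le\exp\{-c_4\log m/(2m)\}$.

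Divide the late iterations into consecutive blocks of this kind. Each has length $O(\log m)$, so the sum of $(\log m)/m$ over their starting points diverges. Almost surely, therefore, $\mathcal E$ fails for infinitely many blocks. Only finitely many good events fail, so infinitely many iterations are not low.
\end{proof}

The growth rate in Theorem~\ref{thm:if2} is the best possible for Student perturbations with $\gamma\nu<1$, as the following result shows.

\begin{theorem}\label{thm:low2}
Let $\hat\theta$ be an interior point of $\Theta$. Suppose that $\inf_\theta\kappa_m(\theta,\Theta\setminus B)\ge m^{\delta-1}$ for all large $m$, for some $\delta>0$ and some ball $B$ centered at $\hat\theta$. If $J_m$ is nondecreasing and $\liminf J_m/\log m<\infty$, there is a model satisfying (A1)--(A4) for which, almost surely, the entire swarm lies outside $B$ infinitely often.
\end{theorem}

\begin{proof}
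Take $N=1$ and $W_1=\one\{\xi_1\le\eps\exp(-|\vt_1-\hat\theta|^2)\}$, with a uniform seed. The first particle lands outside $B$ and is the only one with positive weight with conditional probability at least $cm^{\delta-1}(1-\eps)^{J_m}$. The whole of the next swarm is then outside $B$. There is a $C_0$ with $J_n\le C_0\log n$ for infinitely many $n$. For such $n$, these probabilities sum over $m\le n$ to at least $cn^\delta(1-\eps)^{C_0\log n}$. This is unbounded when $\eps$ is small, and the conditional Borel--Cantelli lemma applies.
\end{proof}

\section{Discussion}

For smooth simulators, the number of particles needed for convergence is not dictated by the $1/J$ bias of the filter. It is dictated by rare iterations in which almost all the particles receive negligible weight, and logarithmic growth is what makes these stop occurring. Theorems~\ref{thm:collapse} and~\ref{thm:low2} also show that no general almost sure convergence theorem holds for either algorithm with a fixed number of particles.

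Our lower bounds have restrictions. For IF1, we prove that (B1) is necessary only when $\sigma_m=O(a_m)$, and Theorem~\ref{thm:if1}(c) shows that it can be relaxed under very slow cooling. For IF2, we prove necessity when long jumps are polynomially more frequent than $1/m$. We have not treated IF2 for likelihoods with several global maxima, and we have not settled the conjecture of Chen et al.\ (2024) that the particle error at a fixed $J$ remains stochastically bounded by a multiple of $J^{-1/2}$.

The results concern convergence, rather than accuracy for a given computational effort. They use multinomial resampling, and they do not cover geometric cooling, for which $\sum\sigma_m^2<\infty$. No mixing is assumed, so the constants may grow rapidly with the number of observations. The question raised by IBAK of how mixing improves that dependence is not addressed here.

\appendix
\section*{Appendix: Auxiliary results on sequential Monte Carlo and stochastic approximation}

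The following are variants of standard results. We prove them in the forms used above.

\subsection*{A.1. Concentration and coupling for the regularized filter}

\begin{lemma}\label{lem:conc}
For the regularized filter, $1\le n\le N+1$, $|F|\le1$ and $|s|\le cJ$, both
\[
\E\cosh\{s(\eta_n-\bar\eta_n)F\}\qquad\text{and}\qquad\E\exp\{s(\eta_nF-\E\eta_nF)\}
\]
are at most $\exp(Cs^2\Ep[F^2]/J)$. Consequently $\Pb(|(\eta_n-\bar\eta_n)F|>\eps)\le2e^{-c\eps^2J}$ for $0<\eps\le1$, and $\Pb(\G^c)\le Ce^{-cJ}$.
\end{lemma}

\begin{proof}
Each stage consists of at least $J$ conditionally independent particles, whose average law is $\pi_n$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have, for $|s|\le J$,
\[
\E[\cosh\{s(\eta_n-\pi_n)F\}\mid\F_{n-1}]\le\exp\{s^2\pi_n(F^2)/J\}.
\]
Similarly, $\E[e^{s\eta_nH}\mid\F_{n-1}]\le e^{2s\pi_nH}$ for $0\le H\le1$ and $0\le s\le J$. Also $\pi_nH\le C\eta_{n-1}(Q_{n-1}H)$ and $\Ep[Q_{n-1}H]\le\Ep H$. Induction therefore gives $\E e^{s\pi_nH}\le e^{Cs\Ep H}$ for $0\le s\le cJ$. Taking $H=F^2$, we obtain
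\[
\E\cosh\{s(\eta_n-\pi_n)F\}\le\exp(Cs^2\Ep[F^2]/J),\qquad |s|\le cJ .
\]
By (\ref{onestep}),
\[
|(\eta_{n+1}-\bar\eta_{n+1})F|\le|(\eta_{n+1}-\pi_{n+1})F|+C|(\eta_n-\bar\eta_n)Q_nF|+C\,\Ep|F|\cdot|(\eta_n-\bar\eta_n)W_n| .
\]
Both $\Ep[(Q_nF)^2]$ and $(\Ep|F|)^2$ are at most $\Ep[F^2]$. The first bound follows by induction on $n$ and the convexity of $\cosh$. For the second, let $\tilde X$ be an independent copy of a bounded variable $X$. For any constant $x_0$,
\begin{equation}\label{symm}
\E e^{s(X-\E X)}\le\E\cosh\{s(X-\tilde X)\}\le\E\cosh\{2s(X-x_0)\}.
\end{equation}
The tail bounds follow from Markov's inequality and $\bar\eta_nW_n\ge2\eps_0$.
\end{proof}

For the coupling lemma, consider two regularized filters with weights $W_n$ and $\tilde W_n$, whose particles are paired by label. Suppose we have a rule for extending a pair of live paths jointly, with the correct marginal laws. Suppose also that $d_n\in[0,1]$ is a function of a pair of stage $n$ particles, equal to $0$ if both are dead and to $1$ if exactly one is dead. For live pairs, assume that $|W_n(z)-\tilde W_n(\tilde z)|\le d_n(z,\tilde z)$, and that the mean of $d_{n+1}$ after extension by the rule is at most $d_n$. At the last stage no extension occurs and $d_{N+1}=d_N$. Write $\bar d_n$ for the average of $d_n$ over the pairs in stage $n$.

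\begin{lemma}\label{lem:couple}
Given stage $n$ of both filters, the pairs in stage $n+1$ can be drawn i.i.d.\ so that, for each of them, the conditional mean of $d_{n+1}$ is at most $C\bar d_n$.
\end{lemma}

\begin{proof}
Let $p_j$ and $\tilde p_j$ be the probabilities of selecting path $j$. Since $\iota$ is bounded and Lipschitz on $[0,1]$, we have $p_j\le C/J$ and $\sum_j|p_j-\tilde p_j|\le C\bar d_n$. Couple the two selections maximally, counting death as a possible outcome. They differ with probability at most $C\bar d_n$, in which case we extend independently and use $d_{n+1}\le1$. If both select $j$, we extend by the rule. These cases contribute at most $\sum_jp_jd_n(z_{n,j},\tilde z_{n,j})\le C\bar d_n$.
\end{proof}

\subsection*{A.2. A version of the Kushner--Clark lemma}

The next lemma is a pathwise form of the argument of Kushner and Clark (1978). We use the notation and step size conditions of Theorem~\ref{thm:if1} and its proof.

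\begin{lemma}\label{lem:ode}
For each compact $\K_0\subset\mathcal A$ there are a compact set $\K$ and an $\eps>0$ with the following property. Suppose that $\hat\theta_{m_0}\in\K_0$, that $a_m\le\eps$ and $\Delta_k\le\eps$ from iteration $m_0$ onward, and that $\Delta_k\to0$. Then $\hat\theta_m\to\hat\theta$.
\end{lemma}

\begin{proof}
Enlarge $\K_0$ to contain a ball of radius $\delta<1$ about $\hat\theta$. By asymptotic stability, the solutions of the differential equation which start in $\K_0$ remain in a compact set and converge to $\hat\theta$ uniformly. Let $\K$ be the closed unit neighborhood of that set. Choose $S$ so that all these solutions are within $\delta/2$ of $\hat\theta$ from time $S$ onward.

Measure time by cumulative step size. Starting from any iterate in $\K_0$, Gronwall's inequality shows that the iterates follow the corresponding solution for time $S+1$, with error at most $C_S\eps$, up to and including their first exit from $\K$. If $C_S\eps<\delta/2$, no such exit occurs, and the iterates return to $\K_0$ at a time between $S$ and $S+1$. By induction, they stay in $\K$ and visit $\K_0$ at intervals of at most $S+1$.

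Now fix any $S'$. Since $a_m\to0$ and $\Delta_k\to0$, Gronwall's inequality shows that each late iterate is within $o(1)$ of a solution which started in $\K_0$ between $S'$ and $S'+S+1$ time units earlier. Letting $S'\to\infty$ proves the lemma.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrieu, C., Doucet, A. and Holenstein, R. (2010). Particle Markov chain Monte Carlo methods. \emph{J. R. Stat. Soc. Ser. B} \textbf{72} 269--342.

Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII. Lecture Notes in Math.} \textbf{1709} 1--68. Springer, Berlin.

Bret\'o, C., He, D., Ionides, E. L. and King, A. A. (2009). Time series analysis via mechanistic models. \emph{Ann. Appl. Stat.} \textbf{3} 319--348.

Chan, H. P., Del Moral, P. and Jasra, A. (2014). A sharp first order analysis of Feynman--Kac particle models. arXiv:1411.3800.

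Chen, Y., Gerber, M., Andrieu, C. and Douc, R. (2024). Self-organizing state-space models with artificial dynamics. arXiv:2409.08928.

Chopin, N. and Singh, S. S. (2015). On particle Gibbs sampling. \emph{Bernoulli} \textbf{21} 1855--1883.

Corus, D., Dang, D.-C., Eremeev, A. V. and Lehre, P. K. (2018). Level-based analysis of genetic algorithms and other search processes. \emph{IEEE Trans. Evol. Comput.} \textbf{22} 707--719.

Del Moral, P. (2004). \emph{Feynman--Kac Formulae}. Springer, New York.

Del Moral, P. and Gerber, M. (2026). A perturbation theory for Feynman--Kac models and their particle interpretations. arXiv:2610.21587.

Doucet, A., Jacob, P. E. and Rubenthaler, S. (2013). Derivative-free estimation of the score vector and observed information matrix with application to state-space models. arXiv:1304.5768.

Gerber, M. and Douc, R. (2022). A global stochastic optimization particle filter algorithm. \emph{Biometrika} \textbf{109} 937--955.

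Gillespie, J. H. (1974). Natural selection for within-generation variance in offspring number. \emph{Genetics} \textbf{76} 601--606.

Ionides, E. L., Bhadra, A., Atchad\'e, Y. and King, A. (2011). Iterated filtering. \emph{Ann. Statist.} \textbf{39} 1776--1802.

Ionides, E. L., Bret\'o, C. and King, A. A. (2006). Inference for nonlinear dynamical systems. \emph{Proc. Natl. Acad. Sci. USA} \textbf{103} 18438--18443.

Ionides, E. L., Nguyen, D., Atchad\'e, Y., Stoev, S. and King, A. A. (2015). Inference for dynamic and latent variable models via iterated, perturbed Bayes maps. \emph{Proc. Natl. Acad. Sci. USA} \textbf{112} 719--724.

Jasra, A., Kamatani, K., Law, K. J. H. and Zhou, Y. (2017). Multilevel particle filters. \emph{SIAM J. Numer. Anal.} \textbf{55} 3068--3096.

King, A. A., Ionides, E. L., Pascual, M. and Bouma, M. J. (2008). Inapparent infections and cholera dynamics. \emph{Nature} \textbf{454} 877--880.

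Kushner, H. J. and Clark, D. S. (1978). \emph{Stochastic Approximation Methods for Constrained and Unconstrained Systems}. Springer, New York.

Nguyen, D. (2018). Accelerate iterated filtering. arXiv:1802.08613.

Nguyen, D. and Ionides, E. L. (2017). A second-order iterated smoothing algorithm. \emph{Stat. Comput.} \textbf{27} 1677--1692.

Tan, K., Abkemeier, A. J., He, K., Hooker, G. and Ionides, E. L. (2024). Automatic differentiation for inference on partially observed Markov process models. arXiv:2407.03085, revised version.

Wang, I.-J., Chong, E. K. P. and Kulkarni, S. R. (1996). Equivalent necessary and sufficient conditions on noise sequences for stochastic approximation algorithms. \emph{Adv. in Appl. Probab.} \textbf{28} 784--801.

\endgroup
\end{document}
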